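\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Is}{I^{\#}}
\newcommand{\nus}{\nu^{\sharp}}
\newcommand{\cp}{\overline{\mathbb{CP}}{}^2}
\newcommand{\Char}{\operatorname{Char}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mirror}[1]{\overline{#1}}

\title{Integral characterizing slopes and instantons on knot traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $1$ is the only slope which is not characterizing for the knot $5_2$. We also prove that for any knot $K$, each integral surgery of sufficiently large positive or negative slope determines the instanton invariants $\nus(K)$ and $r_0(K)$. Both results come from showing that the Donaldson invariants of a knot trace are constrained by its boundary.
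\end{abstract}

\maketitle

\section{Introduction}

A \emph{characterizing slope} for a knot $K\subset S^3$ is a rational number $r$ such that $K$ can be recovered from its $r$-surgery. This means that any knot $K'$ admitting an orientation-preserving homeomorphism
\[ S^3_r(K')\cong S^3_r(K) \]
is isotopic to $K$.

The unknot \cite{kmos}, the trefoils and the figure eight \cite{os-char} have no other kind of slope. Lackenby \cite{lackenby} found infinitely many characterizing slopes for an arbitrary knot, and by work of Sorya \cite{sorya} and McCoy \cite{mccoy} these include all but finitely many slopes with denominator at least $3$. The integers are much less well understood. Baker and Motegi \cite{baker-motegi} showed that none of them is characterizing for $8_6$. In the other direction, large positive integers are characterizing for L-space knots and almost L-space knots \cite{mccoy}, and $0$ is characterizing for Whitehead doubles \cite{merz-santoro}.

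Baldwin and Sivek \cite{bs-52} proved that every slope outside $\Z_{>0}$ is characterizing for $5_2$. The slope $1$ is not, because of Akbulut's homeomorphism $S^3_1(5_2)\cong S^3_1(P(-3,3,8))$ \cite{akbulut}, and they raised the possibility that every positive integer fails in the same way. We show that Akbulut's example is the only failure:

\begin{theorem}\label{thm:main-52}
A rational number $r$ is a characterizing slope for $5_2$ if and only if $r\neq1$.
\end{theorem}

By \cite[Theorem~1.7]{bs-52}, a knot $K'\neq 5_2$ which shares a positive integral surgery with $5_2$ has genus at least $2$ and very special knot Floer homology, but that theorem does not bound the genus. What separates such a knot from $5_2$ is a concordance invariant. We therefore ask which concordance information a single surgery retains.

We work with framed instanton homology $\Is$. There are integers $\nus(K)$ and $r_0(K)$ such that
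\begin{equation}\label{eq:dim}
\dim \Is(S^3_{p/q}(K)) = q\cdot r_0(K)+|p-q\,\nus(K)|
\end{equation}
for all coprime $p\neq0$ and $q>0$, and $\nus$ is a smooth concordance invariant \cite{bs-conc}. The dimension for one very negative slope gives only the sum $r_0+\nus$. Theorem~\ref{thm:main-52} follows from the next result, which extracts more from the same manifold.

\begin{theorem}\label{thm:main-trefoil}
Suppose that $K$ can be turned into the right-handed trefoil by changing positive crossings to negative ones. If
\[ S^3_{-r}(K')\cong S^3_{-r}(K) \]
for some integer $r\geq2$, then $\nus(K')\geq1$.
\end{theorem}

\begin{remark}
The bound $r\geq2$ is sharp. The hypothesis on $K$ holds for the mirror of $5_2$, whose $(-1)$-surgery is shared with the mirror of $P(-3,3,8)$. The latter knot is slice, so it has $\nus=0$.
\end{remark}

For large slopes we prove a stronger conclusion, with no hypothesis on the knot.

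\begin{theorem}\label{thm:main-large}
For every knot $K\subset S^3$ there is a constant $N(K)$ with the following property. If $n$ is an integer with $|n|\geq N(K)$, and $K'$ is any knot with $S^3_n(K')\cong S^3_n(K)$, then
\[ \nus(K')=\nus(K)\quad\text{and}\quad r_0(K')=r_0(K). \]
\end{theorem}

In fact the negative definite traces involved have the same relative Donaldson invariants in $\Is$; see Theorem~\ref{thm:large}. The closest earlier result is the theorem of Hayden, Mark and Piccirillo \cite{hmp} that, with one exception, the Heegaard Floer invariant $\nu$ is determined by the diffeomorphism type of a knot trace. Theorem~\ref{thm:main-large} assumes only that the boundaries agree. By the examples in \cite{baker-motegi}, its conclusion cannot be improved to $K'=K$. We do not compute $N(K)$.

\begin{corollary}\label{cor:dims}
In the situation of Theorem~\ref{thm:main-large}, we have
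$\dim\Is(S^3_{p/q}(K'))=\dim\Is(S^3_{p/q}(K))$ for every $p/q\neq0$. If $K$ is quasipositive, then the smooth slice genera satisfy $g_4(K')\geq g_4(K)$.
\end{corollary}

An \emph{instanton almost L-space knot} is a knot with $r_0-\nus=2$, such as the mirror of $5_2$. For these knots we obtain characterizing slopes of both signs.

\begin{corollary}\label{cor:almost}
If $K$ is a hyperbolic instanton almost L-space knot, then all but finitely many integers are characterizing slopes for $K$.
\end{corollary}

The proofs of Theorems~\ref{thm:main-trefoil} and \ref{thm:main-large} follow a common plan. Suppose that $Y=S^3_{-r}(K)$ also bounds the trace $X'$ of a knot $K'$. The decomposition theorem of \cite{bs-lspace} splits the Donaldson invariants of $X'$ into classes $f'_s\in\Is(Y)$, whose span has dimension $r+\nus(K')$ when this number is nonnegative. We study these classes by gluing $X'$ to cobordisms built from $K$. One such gluing is a closed negative definite manifold, whose invariants count flat connections. It controls $f'_s$ except when $s$ is close to $\pm r$.

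The remaining values of $s$ account for an exponentially small proportion of the basic classes of a trace of $K$ blown up about $r$ times. We show in two ways that so few basic classes cannot be altered.
\begin{itemize}
\item For Theorem~\ref{thm:main-trefoil}, the alteration would make a Donaldson invariant equal to $1-2^{1-r}$. This is an integer only when $r=1$.
\item For Theorem~\ref{thm:main-large}, an energy estimate forces the Donaldson series to vanish to an order which grows with $r$, and the alteration would destroy this vanishing.
\end{itemize}
The idea that a Donaldson or Seiberg--Witten series must vanish to high order, and so must involve many basic classes, is the superconformal simple type condition of Mari\~no, Moore and Peradze \cite{mmp}; see also \cite{fklm}. It motivated both arguments, although we use no results about it.

\subsection{Notation}
Floer homology has complex coefficients unless we say otherwise, and homeomorphisms preserve orientation. We write $U$ for the unknot, $T$ for the right-handed trefoil and $\mirror K$ for the mirror of $K$. As in \cite{bs-52}, the knot $5_2$ has negative crossings.

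\subsection{Organization}
In \S\ref{sec:traces} we relate $\nus$ to the invariants of knot traces. In \S\ref{sec:gauge} we prove the three facts about instantons that we need. We prove Theorems~\ref{thm:main-trefoil} and \ref{thm:main-52} in \S\ref{sec:trefoil}, and Theorem~\ref{thm:main-large} and its corollaries in \S\ref{sec:large}.

\section{Framed instanton homology of knot traces}\label{sec:traces}

\subsection{Cobordism maps}

Let $\lambda$ be a multicurve in a closed oriented 3-manifold $Y$. The group $\Is(Y,\lambda)$ is the $2$-eigenspace of $\mu(\mathrm{pt})$ on the instanton homology of $Y\#T^3$, with the bundle dual to $\lambda$ together with a circle factor of $T^3$ \cite{km,scaduto}. It is $\Z/2$-graded, with Euler characteristic $|H_1(Y)|$ if $b_1(Y)=0$. We fix an identification $\Is(S^3)=\C$.

A cobordism $W$ and a properly embedded oriented surface $\omega\subset W$, which we call a \emph{bundle}, determine a map $\Is(W,\omega)$. It counts instantons on the cobordism $W^\#$ obtained by summing $W$ with $T^3\times[0,1]$ along an arc, and its sign is fixed by a homology orientation. Cutting down the $2k$-dimensional moduli spaces by $\mu(h)^k$, for $h\in H_2(W)$, gives maps $D_{W,\omega}(h^k)$. We omit empty multicurves and bundles from the notation. Let $\Char(W)$ be the set of homomorphisms $c:H_2(W)\to\Z$ with $c(h)\equiv h\cdot h\pmod 2$ for all $h$.

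\begin{theorem}[{\cite[Theorem~1.16 and \S1.2]{bs-lspace}, \cite[Theorem~2.1]{bs-conc2}}]\label{thm:decomp}
If $b_1(W)=0$, then $\Is(W,\omega)$ is a finite sum of maps $\Is(W,\omega;c)$, indexed by $c\in\Char(W)$, with the following properties.
\begin{enumerate}
\item\label{i:structure} $\sum_{k}\frac1{k!}D_{W,\omega}(h^k)=e^{h\cdot h/2}\sum_c e^{c(h)}\Is(W,\omega;c)$.
\item\label{i:compose} If $(W,\omega)=(W_1,\omega_1)\cup(W_2,\omega_2)$ with $b_1(W_i)=0$, then
\[ \Is(W_2,\omega_2;c_2)\circ\Is(W_1,\omega_1;c_1)=\sum_{c|_{W_1}=c_1,\ c|_{W_2}=c_2}\Is(W,\omega;c). \]
\item\label{i:blowup} If $e$ is the exceptional class of $W\#\cp$, then $\Is(W\#\cp,\omega;c)$ equals $\frac12\Is(W,\omega;c|_W)$ if $c(e)=\pm1$, and vanishes otherwise.
\item\label{i:sign} $\Is(W,\omega+\alpha;c)=(-1)^{\frac12(c(\alpha)+\alpha\cdot\alpha)+\omega\cdot\alpha}\,\Is(W,\omega;c)$ for all $\alpha\in H_2(W)$.
\item\label{i:adj} All of these maps vanish if $W$ contains a closed surface of genus $g\geq1$ and self-intersection greater than $2g-2$. If $F\subset\partial W$ is a torus, then $\Is(W,\omega;c)=0$ unless $c(F)=0$.
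\item\label{i:conj} $\Is(W,\omega;c)$ is nonzero if and only if $\Is(W,\omega;-c)$ is nonzero.
\end{enumerate}
\end{theorem}

If $V$ is a 4-manifold with connected boundary, we remove a ball to view it as a cobordism from $S^3$. We write $\Psi(V,\omega)$ and $\Psi(V,\omega;c)$ for the images of $1\in\Is(S^3)$. For closed $V$ we remove two balls, so that these are numbers. If $b_1(V)=b^+(V)=0$ and $\partial V$ is a rational homology sphere, then these classes have even degree \cite[\S7.3]{scaduto}.

We also use the following facts about the invariants in \eqref{eq:dim}.

\begin{theorem}[\cite{bs-conc,bs-conc2}]\label{thm:nu}
For every knot $K$, the integer $\nus(K)$ is zero or odd, and
\[ |\nus(K)|\leq r_0(K),\qquad |\nus(K)|\leq\max(2g_4(K)-1,0). \]
If $K$ is quasipositive and not slice, then $\nus(K)=2g_4(K)-1$. Mirroring preserves $r_0$ and negates $\nus$. The pair $(r_0,\nus)$ is $(1,1)$ for $T$ and $(3,1)$ for $\mirror{5_2}$.
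\end{theorem}

\begin{theorem}[Li--Ye \cite{li-ye}]\label{thm:li-ye}
If $r_0(K)-\nus(K)=2$ and $g(K)\geq2$, then $K$ is fibered and strongly quasipositive. In particular $\nus(K)=2g(K)-1$.
\end{theorem}

\subsection{Blowing down}

Let $X_n=X_n(K)$ be the trace of $n$-surgery on $K$, and let $\Sigma_n$ generate $H_2(X_n)$. We define
\[ f_{n,s}=f_{n,s}(K)=\Psi(X_n;c)\in\Is(S^3_n(K)),\quad\text{where } c(\Sigma_n)=s, \]
with $f_{n,s}=0$ if $s\not\equiv n\pmod2$. Let $M_n=M_n(K)$ be the span of all the $f_{n,s}$.

Take an $m$-component unlink in the complement of $K$, whose components have linking numbers $\ell_1,\dots,\ell_m\geq0$ with $K$. Attaching $(-1)$-framed 2-handles along it gives a \emph{blow-down cobordism}
\[ C:S^3_n(K)\to S^3_{n'}(J),\qquad n'=n+\textstyle\sum\ell_i^2, \]
where $J$ is the result of blowing down the unlink. We have
\begin{equation}\label{eq:blowup}
X_n(K)\cup C\cong X_{n'}(J)\,\#\,m\cp,\qquad \Sigma_n=\Sigma_{n'}+\textstyle\sum\ell_ie_i
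\end{equation}
for suitably oriented exceptional classes $e_i$. We will use three kinds of circles. A meridian of $K$ has $\ell=1$ and does not change the knot. A crossing circle with $\ell=0$ changes a positive crossing to a negative one, and a crossing circle with $\ell=2$ does the opposite. We write $W_n:S^3_n(K)\to S^3_{n+1}(K)$ for the cobordism given by one meridian.

We record $c\in\Char(X_n\cup C)$ as the vector $(c_0;c_1,\dots,c_m)$ of its values on $\Sigma_{n'},e_1,\dots,e_m$. We let $\bar c$ denote its restriction to $H_2(C)$, and set
\[ s(c)=c(\Sigma_n)=c_0+\textstyle\sum\ell_ic_i. \]

\begin{lemma}\label{lem:blowdown}
Suppose that $n<0$.
\begin{enumerate}
\item We have
\[ \Is(C;\bar c)(f_{n,s(c)})=\begin{cases}2^{-m}f_{n',c_0}(J),& c_1,\dots,c_m\in\{\pm1\}\\ 0,&\text{otherwise.}\end{cases} \]
If $(s,u)$ is not of the form $(s(c),\bar c)$, then $\Is(C;u)(f_{n,s})=0$.
\item If some $\ell_i$ equals $1$, then every $u\in\Char(C)$ has the form $\bar c$. The other extensions of $u$ are the vectors $c+2k(-n';\ell_1,\dots,\ell_m)$ with $k\in\Z$, and their values on $\Sigma_n$ are $s(c)+2k|n|$.
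\end{enumerate}
\end{lemma}

\begin{proof}
The group $H_2(C)$ is the orthogonal complement of $\Sigma_n$, so $c$ is determined by $s(c)$ and $\bar c$. The first claim now follows from Theorem~\ref{thm:decomp}\eqref{i:compose} and \eqref{i:blowup}. For the second, the homomorphism $x\mapsto-x\cdot\Sigma_n$ has coordinates $(-n';\ell_1,\dots,\ell_m)$. It is surjective onto $\Z$, and its kernel is $H_2(C)$.
\end{proof}

If $(J,n')=(U,-1)$, then capping off \eqref{eq:blowup} with a ball gives $\#^b\cp$, where $b=m+1$. In this case we treat $\Sigma_{-1}$ as one more exceptional class, with $\ell=1$. The formula in Lemma~\ref{lem:blowdown} then reads $2^{-b}$ if $c\in\{\pm1\}^b$, and $0$ otherwise.

\subsection{The span of the trace invariants}

For each $n\in\Z$ there is an exact triangle
\[ \cdots\to\Is(S^3)\xrightarrow{F_n}\Is(S^3_n(K))\xrightarrow{G_n}\Is(S^3_{n+1}(K))\to\cdots; \]
see \cite[\S7.5]{scaduto} and \cite[\S2.2]{bs-conc}. Here $F_n$ and $G_n$ are induced by $X_n$ and $W_n$, with bundles that are trivialized on the boundary. Since $H_1(X_n)=H_1(W_n)=0$, these bundles are given by closed integral classes. We write $G_n=\Is(W_n,\omega_n)$; the value of $\omega_n$ will not matter.

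The next proposition is a variant of arguments in \cite[\S7]{bs-lspace} and \cite[\S4]{bs-conc2}.

\begin{proposition}\label{prop:span}
We have $G_n(M_n)=M_{n+1}$ and $G_n^{-1}(M_{n+1})=M_n$ for all $n$, and
\[ \dim M_n=\max(\nus(K)-n,0)\quad\text{for all } n\neq0. \]
\end{proposition}

\begin{proof}
By \eqref{eq:blowup} and Theorem~\ref{thm:decomp} we have
\[ G_n(f_{n,s})=\pm\tfrac12f_{n+1,s-1}\pm\tfrac12f_{n+1,s+1}. \]
Since $f_{n+1,s}=0$ for large $s$, downward induction on $s$ gives $G_n(M_n)=M_{n+1}$. The kernel of $G_n$ is spanned by $F_n(1)=\sum_s\pm f_{n,s}$, which lies in $M_n$. Hence $G_n^{-1}(M_{n+1})=M_n$, and
\[ \dim M_n-\dim M_{n+1}=\operatorname{rank}F_n. \]
Exactness also gives $\dim\Is(S^3_n(K))-\dim\Is(S^3_{n+1}(K))=2\operatorname{rank}F_n-1$. Therefore
\[ \dim\Is(S^3_n(K))-2\dim M_n-n \]
is independent of $n$. For large $n$ we have $M_n=0$ by Theorem~\ref{thm:decomp}\eqref{i:adj}, so this quantity is $r_0(K)-\nus(K)$. The formula now follows from \eqref{eq:dim}.
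\end{proof}

\begin{lemma}\label{lem:support}
If $n<0$ and $f_{n,s}\neq0$, then $|s|\leq\nus(K)-n$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:decomp}\eqref{i:conj} both $f_{n,s}$ and $f_{n,-s}$ are nonzero, so we may take $s\geq0$. Let $m=s+2$, and let $C:S^3_{n-m}(K)\to S^3_n(K)$ be given by $m$ meridians.

Every integer $t\equiv s+m\pmod 2$ with $|t|\leq s+m-2$ equals $s(c)$ for some $c=(\pm s;\eps)$, where $\eps\in\{\pm1\}^m$ is not constant. By Lemma~\ref{lem:blowdown}, the map $\Is(C;\bar c)$ is nonzero on $f_{n-m,t}$ and kills $f_{n-m,t'}$ for all $t'\neq t$. There are $s+m-1$ such values of $t$. The class $f_{n-m,s+m}$ is killed by all of these maps, but it is nonzero, as we see by taking $c=(s;1,\dots,1)$. Thus $\dim M_{n-m}\geq s+m$, and Proposition~\ref{prop:span} gives $\nus(K)-n+m\geq s+m$.
\end{proof}

\begin{lemma}\label{lem:injective}
If $n\leq-2$ and $M_{n+1}\neq0$, then the maps $\Is(W_n;u)$, for $u\in\Char(W_n)$, have trivial common kernel.
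\end{lemma}

\begin{proof}
The map $G_n$ is a signed sum of these maps, so their common kernel lies in the span of $F_n(1)=\sum_s\pm f_{n,s}$. Let $s_+$ be maximal with $f_{n+1,s_+}\neq0$, and let $c=(s_+;-1)$. The only other extension of $\bar c$ with last coordinate $\pm1$ is $(s_++2|n+1|;1)$, and it contributes nothing by the choice of $s_+$. Hence $\Is(W_n;\bar c)(F_n(1))=\pm\frac12f_{n+1,s_+}\neq0$.
\end{proof}

\subsection{Replacing the trace}\label{ssec:replace}

Suppose that $S^3_{-r}(K')\cong S^3_{-r}(K)$ for some integer $r\geq1$, and use a diffeomorphism to identify both with one manifold $Y$. We abbreviate
\[ X=X_{-r}(K),\qquad \Sigma=\Sigma_{-r},\qquad f_s=f_{-r,s}(K),\qquad M=M_{-r}(K), \]
and write $X',\Sigma',f'_s,M'$ for the same objects defined using $K'$. We first compare the two traces homologically. Correction terms are used in a similar way in \cite{ni-zhang,mccoy}.

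\begin{lemma}\label{lem:meridian}
Suppose either that $K$ can be unknotted by changing positive crossings, or that $r$ exceeds a constant depending only on $K$. Then the meridians of $K$ and $K'$ agree up to sign in $H_1(Y)$.
\end{lemma}

\begin{proof}
We have $-Y=S^3_r(\mirror K)=S^3_r(\mirror{K'})$. For any knot $J$, the $\mathrm{Spin}^c$ structures on $S^3_r(J)$ are labeled by $i\in\Z/r$, with consecutive ones differing by the dual of the meridian. By \cite[Proposition~1.6]{ni-wu}, for $0\leq i<r$ we have
\[ d(S^3_r(J),i)=\tfrac{r-1}4-q(i)-2m_i(J), \]
where $q(i)=i(r-i)/r$ and $m_i(J)=\max(V_i(J),V_{r-i}(J))\geq0$. The two labelings for $-Y$ differ by an affine bijection $\theta$ of $\Z/r$, and we must show that $u=\theta(1)-\theta(0)$ is $\pm1$. We have
\[ q(i)+2m_i(\mirror{K'})=q(\theta(i))+2m_{\theta(i)}(\mirror K). \]
Summing over $i$ shows that $\sum_im_i(\mirror{K'})=\sum_im_i(\mirror K)$. Call this number $E$. It is at most $2\sum_{i\geq0}V_i(\mirror K)$, which is finite and independent of $r$.

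Under the first hypothesis there is a negative definite cobordism from $S^3_{-1}(K)$ to $S^3$. Then $2V_0(\mirror K)=d(S^3_{-1}(K))\leq0$ by \cite{os-graded}, so $E=0$. It follows that $q\circ\theta=q$, which forces $\theta(0)=0$ and $\theta(1)=\pm1$.

In general $q(\theta(i))\leq2E+1$ for $i=0,1$. Since $q(j)$ is at least half the distance from $j$ to $r\Z$, we can represent $u$ by an integer with $|u|\leq8E+4$. The two meridians have the same self-linking, so $u^2\equiv1\pmod r$. Thus $u=\pm1$ once $r>(8E+4)^2$.
\end{proof}

Assume the conclusion of Lemma~\ref{lem:meridian}, and orient $K'$ so that the meridians agree. Let $C$ be any cobordism out of $Y$ with $b_1(C)=0$. Then $H_2(X\cup C)$ is the kernel of the boundary map
\[ H_2(X,Y)\oplus H_2(C,Y)\to H_1(Y), \]
and $H_2(X,Y)$ is generated by the cocore of the 2-handle, whose boundary is the meridian. The same holds for $X'$. Matching the cocores therefore gives an isometry
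\begin{equation}\label{eq:isometry}
H_2(X'\cup C)\cong H_2(X\cup C)
\end{equation}
which sends $\Sigma'$ to $\Sigma$ and is the identity on $H_2(C)$. We use it to identify $\Char(X'\cup C)$ with $\Char(X\cup C)$. For any bundle $\omega$ on $C$ which is disjoint from $Y$, the composition law gives
\begin{equation}\label{eq:glue}
\Psi(X'\cup C,\omega;c)=\Is(C,\omega;\bar c)(f'_{s(c)}).
\end{equation}
It also shows that $\Is(C,\omega;u)(f'_s)=0$ unless $(s,u)$ has the form $(s(c),\bar c)$.

\section{Three facts from gauge theory}\label{sec:gauge}

\subsection{Closed negative definite manifolds}

Our first fact is a count of flat connections of a familiar kind; compare \cite{dlvw}.

\begin{proposition}\label{prop:closed}
Let $N$ be a closed, simply connected 4-manifold such that $H_2(N)$ has a basis $e_1,\dots,e_b$ with $e_i\cdot e_j=-\delta_{ij}$. For a suitable homology orientation, we have
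\[ \sum_{c\equiv\eps\ (\mathrm{mod}\ 4)}\Psi(N;c)=2^{-b}\quad\text{for every }\eps\in\{\pm1\}^b. \]
\end{proposition}

\begin{proof}
For $\alpha\in H_2(N)$, the number $\Psi(N,\alpha)$ is defined by the zero-dimensional moduli spaces on $N\#(\R\times T^3)$. The two critical points on $T^3$ are nondegenerate flat connections, and they are isomorphic as $SO(3)$ connections. Since $b_1(N)=b^+(N)=0$, the index formula says that a moduli space of energy $\kappa$ has dimension $8\kappa$. Hence the moduli spaces of negative dimension are empty, and those of dimension zero consist of flat connections.

As $N$ is simply connected, there are no flat connections if $\alpha\not\equiv0\pmod2$. If $\alpha=0$, they are the two constant solutions on $\R\times T^3$, extended trivially over $N$. These have vanishing twisted $H^1$ by Mayer--Vietoris and have index zero, so they are regular. Thus $\Psi(N)=\pm1$, and we choose the homology orientation to make the sign positive.

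Now take $\alpha=\sum_{i\in I}e_i$ for $I\subset\{1,\dots,b\}$, and let $A_\eps$ be the sum in the statement. By Theorem~\ref{thm:decomp}\eqref{i:sign},
\[ \sum_\eps\Big(\prod_{i\in I}\eps_i\Big)A_\eps=\Psi(N,\alpha)=\begin{cases}1,&I=\emptyset\\0,&I\neq\emptyset.\end{cases} \]
Fourier inversion on the group $\{\pm1\}^b$ gives $A_\eps=2^{-b}$.
\end{proof}

\subsection{Fillings of zero-surgery on the trefoil}

Let $Z=S^3_0(T)$, and let $F\subset Z$ be the capped-off Seifert torus. Let $D\subset X_0(T)$ be the cocore of the 2-handle, oriented so that $D\cdot F=1$, and let $\mu=\partial D$. We define
\[ \zeta=\Psi(X_0(T),D)\in\Is(Z,\mu). \]

\begin{proposition}\label{prop:integral}
The class $\zeta$ is nonzero. If $V$ is a compact connected 4-manifold with $b_1(V)=0$ and $\partial V=Z$, and $\omega$ is a bundle on $V$ with boundary $\mu$, then $\Psi(V,\omega)$ is an integer multiple of $\zeta$.
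\end{proposition}

\begin{proof}
We first note that Theorem~\ref{thm:decomp}\eqref{i:sign} and \eqref{i:adj} give
\begin{equation}\label{eq:addF}
\Psi(V,\omega+F)=-\Psi(V,\omega).
\end{equation}
There is an exact triangle
\[ \cdots\to\Is(S^3)\to\Is(Z,\mu)\to\Is(S^3_1(T))\to\cdots \]
whose first map is induced by $X_0(T)$ \cite[\S7.5]{scaduto}. By \eqref{eq:addF}, this map sends $1$ to $\pm\zeta$. The two outer groups are one-dimensional, and $\Is(Z,\mu)\neq0$ by \cite[Theorem~1.17]{bs-lspace}. Hence $\zeta\neq0$.

The pair $(Z,\mu)$ is admissible, so it has an ordinary $\Z/8$-graded instanton homology group $I_*(Z;\Z)_\mu$. This group contains the relative Donaldson invariant $\psi(V,\omega)$ defined by zero-dimensional moduli spaces, which is homogeneous \cite{donaldson}. By Floer's exact triangle \cite{braam-donaldson}, the group is isomorphic to the instanton homology of the Poincar\'e sphere $S^3_1(T)$. It therefore consists of two copies of $\Z$, in degrees which differ by $4$ \cite{fs}.

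We claim that $\psi(X_0(T),D)$ generates one of these copies. The manifold $X_0(T)$ is the neighborhood of a cusp fiber in an elliptic K3 surface, and a section restricts to the class of $D$ \cite{gompf-stipsicz}. The section has square $-2$, so the degree-zero Donaldson invariant of K3 for the bundle dual to it is $\pm1$ \cite{kronheimer}. This invariant is the pairing of $\psi(X_0(T),D)$ with the integral relative invariant of the complement, which proves the claim.

Replacing $\omega$ by $\omega+F$ shifts the degree of $\psi(V,\omega)$ by $4$, because $\omega\cdot F$ is odd. By \eqref{eq:addF} it only changes $\Psi(V,\omega)$ by a sign. We may thus assume that $\psi(V,\omega)=k\cdot\psi(X_0(T),D)$ for some $k\in\Z$.

Finally, $V^\#$ is the boundary connected sum of $V$ with $T^3\times[0,1]$. It is therefore the composite of $V\sqcup(T^3\times[0,1])$ with the 1-handle cobordism $Z\sqcup T^3\to Z\#T^3$. Both $Z$ and $T^3$ carry admissible bundles, so the composition law shows that $\Psi(V,\omega)$ is, up to sign, the image of $\psi(V,\omega)$ under a linear map which does not depend on $(V,\omega)$. Hence $\Psi(V,\omega)=\pm k\zeta$.
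\end{proof}

\subsection{Spheres of square $-2$}

The last fact rests on the observation that a $(-2)$-sphere with nontrivial $w_2$ carries a definite amount of energy. Kronheimer \cite{kronheimer} used this on the Kummer surface.

\begin{proposition}\label{prop:vanishing}
Given a rational homology sphere $Y_0$ and an integer $d\geq0$, there is an integer $m_0$ with the following property. Let $V$ be a compact connected 4-manifold with $\partial V=Y_0$ and $b_1(V)=b^+(V)=0$, and let $w\in H_2(V)$. Suppose that $V$ contains $m_0$ disjoint embedded spheres of square $-2$, each having odd intersection number with $w$. Then
\[ \sum_{c\in\Char(V)}p(c)\,\Psi(V,w;c)=0 \]
for every polynomial function $p$ on $H^2(V;\R)$ of degree at most $d$.
\end{proposition}

\begin{proof}
Fix a metric on the disk bundle $\mathcal N$ over $S^2$ of Euler number $-2$. There is a constant $\eta>0$ such that every anti-self-dual connection $A$ on the $SO(3)$ bundle over $\mathcal N$ with $w_2\neq0$ satisfies $\int_{\mathcal N}|F_A|^2\geq\eta$. Otherwise Uhlenbeck compactness would produce a flat connection on this bundle over the interior of $\mathcal N$, which is simply connected.

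Fix also metrics and perturbations defining the Floer complexes of $T^3$ and $Y_0\#T^3$. An instanton on $V^\#$ with limits $\alpha,\beta$ and topological energy $\kappa$ lies in a moduli space of dimension
\[ 8\kappa-\tfrac32\big(\chi(V^\#)+\operatorname{sign}(V^\#)\big)+\delta(\alpha,\beta), \]
where $\delta$ depends only on the limits. The middle term is zero because $b_1(V)=b^+(V)=0$. There are finitely many pairs $(\alpha,\beta)$, so on the moduli spaces of dimension at most $2d$ the energy $\kappa$ is bounded in terms of $Y_0$ and $d$ alone.

The further perturbations needed for transversality on $V^\#$ can be taken small and supported in a collar of the boundary, and holonomy perturbations and their gradients are uniformly bounded \cite[\S3]{km}. Thus there is a constant $\Lambda=\Lambda(Y_0,d)$ such that each connection $A$ in these moduli spaces is anti-self-dual on the complement of the collar and the cylindrical ends, and satisfies $\int|F_A|^2\leq\Lambda$ there. This holds for every choice of metric on that complement.

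Take $m_0>\Lambda/\eta$, and choose the metric so that the spheres have disjoint neighborhoods isometric to $\mathcal N$. Then all moduli spaces of dimension at most $2d$ are empty, so $D_{V,w}(h^k)=0$ for all $h$ and all $k\leq d$. By Theorem~\ref{thm:decomp}\eqref{i:structure}, we get $\sum_cc(h)^k\,\Psi(V,w;c)=0$ for $k\leq d$. The functions $c\mapsto c(h)^k$ with $k\leq d$ span the polynomials of degree at most $d$.
\end{proof}

\section{The trefoil and $5_2$}\label{sec:trefoil}

\subsection{Two cobordisms}

Fix $r\geq2$, and write $Y_T=S^3_{-r}(T)$ and $t_s=f_{-r,s}(T)$. By \eqref{eq:dim}, the space $\Is(Y_T)$ has dimension $r+2$. Its Euler characteristic is $r$, so its even part has dimension $r+1$. Proposition~\ref{prop:span} and Lemma~\ref{lem:support} then show that
\[ t_{-r},\ t_{-r+2},\ \dots,\ t_r \]
form a basis of the even part, and that all other $t_s$ vanish.

Let $\mathcal E=\{\pm1\}^r$ and $\one=(1,\dots,1)$. For a vector $a\in\Z^r$ with odd entries, we write $\sigma(a)=\sum a_i$. We will associate to each such $a$ two linear maps on $\Is(Y_T)$.

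First, let $A:Y_T\to S^3_{-r}(U)$ be the blow-down cobordism which changes a positive crossing of $T$. Let $P:S^3_{-r}(U)\to S^3$ be given by $r-1$ meridians. Then $X_{-r}(U)\cup P$ caps off to $\#^r\cp$, with $\Sigma_{-r}=e_1+\dots+e_r$. We view $a$ as a characteristic vector on this manifold, and define
\[ \pi_a=\Is(P;\bar a)\circ\Is(A):\Is(Y_T)\to\C. \]

Second, let $B:Y_T\to Z$ be given by $r$ meridians, so that
\[ X_{-r}(T)\cup B=X_0(T)\,\#\,r\cp,\qquad\Sigma_{-r}=F+e_1+\dots+e_r. \]
The relative class $D+e_1$ has intersection number zero with $\Sigma_{-r}$. It is therefore represented by a bundle $\omega\subset B$ which is disjoint from $Y_T$ and has boundary $\mu$. We define
\[ \phi_a=\Is\big(B,\omega;\overline{(0;a)}\big):\Is(Y_T)\to\Is(Z,\mu). \]
By Theorem~\ref{thm:decomp}\eqref{i:sign}, for $c=(c_0;a)$ we have
\begin{equation}\label{eq:sign-e1}
\Psi(\,\cdot\,,\omega-e_1;c)=(-1)^{(a_1-1)/2}\,\Psi(\,\cdot\,,\omega;c).
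\end{equation}

\begin{lemma}\label{lem:functionals}
The maps $\pi_a$ and $\phi_a$ depend only on $a$ modulo $2\cdot\one$. They vanish on the even part of $\Is(Y_T)$ unless $a\in\mathcal E+2\Z\cdot\one$. If $\eps\in\mathcal E$ and $\eps\neq\pm\one$, then $\pi_\eps$ and $\phi_\eps$ kill $t_s$ for $s\neq\sigma(\eps)$, and
\[ \pi_\eps(t_{\sigma(\eps)})=2^{-r},\qquad\phi_\eps(t_{\sigma(\eps)})=2^{-r}\eps_1\zeta. \]
\end{lemma}

\begin{proof}
We have $\Is(A)(t_s)=f_{-r,s}(U)$, so the claims about $\pi_a$ follow from Lemma~\ref{lem:blowdown}. For $\phi_a$, note that $\omega-e_1$ is the class $D$ on $X_0(T)\#r\cp$. By Theorem~\ref{thm:decomp}\eqref{i:blowup} and \eqref{i:adj}, the left side of \eqref{eq:sign-e1} on this manifold is $2^{-r}\zeta$ if $c_0=0$ and $a\in\mathcal E$, and is zero otherwise. The claims then follow from the composition law and Lemma~\ref{lem:blowdown}(2).
\end{proof}

\subsection{A fractional Donaldson invariant}

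Let $K$ and $K'$ be as in Theorem~\ref{thm:main-trefoil}, and suppose for a contradiction that $\nus(K')\leq0$. We use the notation of \S\ref{ssec:replace}. Lemma~\ref{lem:meridian} applies, since $K$ can be unknotted by changing positive crossings.

Let $C:Y\to Y_T$ be the composite of the blow-down cobordisms for the $k$ crossing changes which turn $K$ into $T$. We set
\[ V=X'\cup C\quad\text{and}\quad v_s=\Is(C)(f'_s)\in\Is(Y_T). \]
The manifold $V$ is simply connected and negative definite. By \eqref{eq:isometry}, gluing a cobordism to $V$ gives the same intersection lattice as gluing it to $X_{-r}(T)\#k\cp$. The class $v_s$ is the sum of the $\Psi(V;c)$ with $c(\Sigma')=s$, so it lies in the even part of $\Is(Y_T)$. Our assumption on $\nus(K')$, together with Lemma~\ref{lem:support} and Proposition~\ref{prop:span}, gives
\begin{equation}\label{eq:assumption}
v_s=0\ \text{ for }|s|>r,\qquad\dim\operatorname{span}\{v_s\}\leq r.
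\end{equation}

\begin{lemma}\label{lem:only-E}
If $\pi_a(v_{\sigma(a)})\neq0$ or $\phi_a(v_{\sigma(a)})\neq0$, then $a\in\mathcal E$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:functionals} we have $a=\eps+2j\one$ for some $\eps\in\mathcal E$ and $j\in\Z$. By \eqref{eq:assumption} we have $|\sigma(\eps)+2jr|\leq r$. This forces either $j=0$ or $a=-\eps=\pm\one$.
\end{proof}

\begin{lemma}\label{lem:v}
For a suitable homology orientation of $X'$, the coefficient of $t_s$ in $v_s$ is $1$ whenever $|s|<r$ and $s\equiv r\pmod 2$. Moreover $v_r=v_{-r}$.
\end{lemma}

\begin{proof}
Cap off $V\cup A\cup P$ with a ball to get a closed, simply connected manifold $N$. Its intersection lattice is diagonal, with a basis consisting of $e_1,\dots,e_r$ and $k+1$ classes which come from crossing changes. By the composition law, $\pi_a(v_{\sigma(a)})$ is the sum of $\Psi(N;c)$ over all $c$ whose values on $e_1,\dots,e_r$ are given by $a$. We sum the identities of Proposition~\ref{prop:closed} over the signs of the other $k+1$ coordinates, and find that
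\[ \sum_{a\equiv\eps\ (\mathrm{mod}\ 4)}\pi_a(v_{\sigma(a)})=2^{-r}\quad\text{for all }\eps\in\mathcal E. \]
By Lemma~\ref{lem:only-E} only $a=\eps$ contributes, so
\begin{equation}\label{eq:normalize}
\pi_\eps(v_{\sigma(\eps)})=2^{-r}\quad\text{for all }\eps\in\mathcal E.
\end{equation}

Given $s\equiv r\pmod2$ with $|s|<r$, choose $\eps\in\mathcal E$ with $\sigma(\eps)=s$. Lemma~\ref{lem:functionals} says that $2^r\pi_\eps$ reads off the coefficient of $t_s$, so this coefficient in $v_s$ is $1$. The composition law and Lemma~\ref{lem:blowdown}(2) show that $\pi_\eps(v_{s'})=0$ unless $s'\equiv s\pmod{2r}$. In view of \eqref{eq:assumption}, the coefficient of $t_s$ in every other $v_{s'}$ is therefore $0$.

There are $r-1$ such values of $s$, so
\[ \dim\operatorname{span}\{v_s\}=r-1+\dim\operatorname{span}\{v_r,v_{-r}\}. \]
By \eqref{eq:assumption}, the classes $v_r$ and $v_{-r}$ are linearly dependent. But $\pi_\one=\pi_{-\one}$ takes the same nonzero value on both of them by \eqref{eq:normalize}, so they are equal.
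\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-trefoil}]
We compute the invariant of the filling $V\cup B$ of $Z$, with the bundle $\omega-e_1$. Only classes with $c(F)=0$ contribute, and the sign rule \eqref{eq:sign-e1} holds on this manifold as well. The composition law and Lemma~\ref{lem:only-E} then give
\[ \Psi(V\cup B,\omega-e_1)=\sum_{\eps\in\mathcal E}\eps_1\,\phi_\eps(v_{\sigma(\eps)}). \]
Each of the $2^r-2$ terms with $\eps\neq\pm\one$ equals $2^{-r}\zeta$, by Lemmas~\ref{lem:functionals} and \ref{lem:v}. The other two terms add up to
\[ \phi_\one(v_r)-\phi_{-\one}(v_{-r}), \]
which is zero because $\phi_\one=\phi_{-\one}$ and $v_r=v_{-r}$. Thus
\[ \Psi(V\cup B,\omega-e_1)=(1-2^{1-r})\,\zeta. \]
Since $r\geq2$, this contradicts Proposition~\ref{prop:integral}. We conclude that $\nus(K')\geq1$.
\end{proof}

\subsection{The knot $5_2$}

\begin{proof}[Proof of Theorem~\ref{thm:main-52}]
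By \cite[Theorem~1.1 and Proposition~1.2]{bs-52}, every slope other than a positive integer is characterizing for $5_2$, and $1$ is not. It remains to treat the integers $r\geq2$.

Suppose that $S^3_r(J)\cong S^3_r(5_2)$ for some knot $J\neq5_2$. Then $g(J)\geq2$ by \cite[Theorem~1.7]{bs-52}. Let $K=\mirror{5_2}$ and $K'=\mirror J$, so that $S^3_{-r}(K')\cong S^3_{-r}(K)$.

The standard diagram of the twist knot $K$ is positive, and changing one of the three crossings in its twist region produces $T$. Theorem~\ref{thm:main-trefoil} therefore gives $\nus(K')\geq1$. Comparing dimensions by \eqref{eq:dim}, we get
\[ r_0(K')+\nus(K')=r_0(K)+\nus(K)=4. \]
Since $\nus(K')$ is odd and at most $r_0(K')$, it follows that $(r_0(K'),\nus(K'))=(3,1)$. But now Theorem~\ref{thm:li-ye} says that $\nus(K')=2g(K')-1\geq3$, a contradiction.
\end{proof}

\section{Large surgeries}\label{sec:large}

In this section we prove the following, in the notation of \S\ref{ssec:replace}.

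\begin{theorem}\label{thm:large}
Let $K$ be a knot. If $r$ is sufficiently large in terms of $K$, and $S^3_{-r}(K')\cong S^3_{-r}(K)$, then for suitable orientations of $\Sigma'$ and homology orientations of the traces we have
\[ f'_s=f_s\quad\text{for all } s. \]
\end{theorem}

Throughout, \emph{bounded} and \emph{large} refer to constants depending only on $K$. We assume that $r$ is large, so that in particular Lemma~\ref{lem:meridian} applies.

\subsection{Preliminaries}

Write $\nu=\nus(K)$ and $r_0=r_0(K)$. Fix a set of crossing changes which unknots some diagram of $K$, and let $k_-$ be the number of negative crossings that are changed. We set
\[ n_0=|\nu|+1,\qquad L=r_0+|\nu|+4k_-+1,\qquad m=r-n_0. \]
By \eqref{eq:dim} and Proposition~\ref{prop:span}, the space $\Is(Y)$ has dimension $r+r_0+\nu$, and $M$ has codimension $r_0$ in it. Since $M'\subset\Is(Y)$, the same proposition gives $\nus(K')\leq r_0+\nu$. Lemma~\ref{lem:support} then implies that
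\begin{equation}\label{eq:support}
f_s=f'_s=0\quad\text{whenever }|s|\geq r+L-4k_-.
\end{equation}

Let $Y_0=S^3_{-n_0}(K)$, and let
\[ P=W_{-r}\cup\dots\cup W_{-n_0-1}:Y\to Y_0 \]
be the blow-down cobordism given by $m$ meridians. We have $M_n\neq0$ for all $n\leq-n_0$, so Lemma~\ref{lem:injective} applies to each step of $P$. By the composition law, the maps $\Is(P;u)$ thus have trivial common kernel.

We need a substitute for the $\mathrm{Spin}^c$ decomposition of the groups $\Is(S^3_n(K))$. Li and Ye \cite{li-ye-sutures} constructed one using sutured homology; the following elementary version is adapted to cobordism maps. Let $n<-n_0$. By Lemma~\ref{lem:blowdown}(2), each $u\in\Char(W_n)$ has a well-defined \emph{class} $s(c)\in\Z/2n\Z$, where $c$ is any extension of $u$ to $X_n\cup W_n$. For $t\in\Z/2n\Z$, let $H_{n,t}$ be the common kernel of the maps $\Is(W_n;u)$ with $u$ of class other than $t$. Then $f_{n,s}\in H_{n,s}$, and $f'_s\in H_{-r,s}$ by the sentence after \eqref{eq:glue}.

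\begin{lemma}\label{lem:grading}
For $n<-n_0$ we have $\Is(S^3_n(K))=\bigoplus_tH_{n,t}$.
\end{lemma}

\begin{proof}
The sum is direct by Lemma~\ref{lem:injective}. Since $\dim M_{n-1}>\dim M_n$, the map $F_{n-1}$ is nonzero, and so $G_{n-1}$ is surjective. It therefore suffices to show that the image of each map $\Is(W_{n-1};u')$ lies in a single $H_{n,t}$.

Suppose that $\Is(W_n;u)\circ\Is(W_{n-1};u')\neq0$. Then $u$ and $u'$ have a common characteristic extension to $W_{n-1}\cup W_n$. By Lemma~\ref{lem:blowdown}(2) it extends further to some $c$ on $X_{n-1}\cup W_{n-1}\cup W_n$, and the class of $u$ is $c(\Sigma_n)$. The restriction of $c$ to $X_{n-1}\cup W_{n-1}$ is determined by $u'$ up to multiples of $2(-n;1)$. Hence $c(\Sigma_n)$ modulo $2n$ depends only on $u'$.
\end{proof}

\begin{lemma}\label{lem:bundle}
There is a class $w\in H_2(P)$ with the following properties.
\begin{enumerate}
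\item $P$ contains at least $(m-2)/2$ disjoint spheres of square $-2$, each having odd intersection number with $w$.
\item The preimage of $M_{-n_0}$ under $\Is(P,w)$ is exactly $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n$ be even, with $-r<n<-n_0$, and let $e'$ and $e$ be the exceptional classes associated to $W_{n-1}$ and $W_n$. The cores of these two handles, together with an annulus between the two meridians, form a sphere $S_n\subset W_{n-1}\cup W_n$ in the class $e'-e$. These spheres are disjoint for distinct even $n$.

The class $h_n=\Sigma_n+ne$ lies in $H_2(W_n)$. It satisfies $h_n\cdot S_n=n+1$, which is odd, and $h_n\cdot S_{n'}=0$ for all other even $n'$. We can thus choose $a_n\in\{0,1\}$ so that
\[ w=\sum_n\omega_n+\sum_{n\text{ even}}a_nh_n \]
has odd intersection with every $S_n$. This gives the first property.

The map $\Is(P,w)$ is a composite of maps $G_n$ and, for some even $n$, maps $\Is(W_n,\omega_n+h_n)$. Suppose that $n$ is even and $u\in\Char(W_n)$ has class $t$. For an extension $c$ of $u$, the value $c(e)$ is odd, so
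\[ u(h_n)=s(c)+n\,c(e)\equiv t+n\pmod4. \]
Theorem~\ref{thm:decomp}\eqref{i:sign} and Lemma~\ref{lem:grading} now show that $\Is(W_n,\omega_n+h_n)=G_n\circ\chi_n$, where $\chi_n$ acts on each $H_{n,t}$ by a sign. This automorphism preserves $M_n$, which is spanned by the homogeneous classes $f_{n,s}$. The second property follows by applying Proposition~\ref{prop:span} at each step.
\end{proof}

Both $X\cup P$ and $X'\cup P$ are simply connected and negative definite, and their boundary $Y_0$ does not depend on $r$. So if $d$ is bounded and $r$ is large, then Proposition~\ref{prop:vanishing} gives
\begin{equation}\label{eq:moments}
\sum_cp(c)\,\Psi(X\cup P,w;c)=\sum_cp(c)\,\Psi(X'\cup P,w;c)=0
\end{equation}
for all polynomials $p$ of degree at most $d$.

\subsection{Comparing the trace invariants}

\begin{proposition}\label{prop:in-M}
Each $f'_s$ is a linear combination of the classes $f_t$ with $t\equiv s\pmod{2r}$.
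\end{proposition}

\begin{proof}
The subspace $M$ is spanned by homogeneous elements for the decomposition of Lemma~\ref{lem:grading}, and $f'_s\in H_{-r,s}$. It is thus enough to show that $f'_s\in M$.

Since $M$ has codimension $r_0$, it contains all but at most $r_0$ of the summands $H_{-r,t}$. By \eqref{eq:support}, each residue class modulo $2r$ contains at most two $s$ with $f'_s\neq0$. Hence the set $\mathcal S$ of all $s$ with $f'_s\notin M$ has at most $2r_0$ elements.

Suppose that $s_0\in\mathcal S$, and let $p(s)$ be the product of the factors $s-s'$ over all $s'\in\mathcal S\setminus\{s_0\}$. Applying \eqref{eq:moments} to $p(s(c))$ and using \eqref{eq:glue}, we get
\[ \Is(P,w)\Big(\sum_sp(s)f'_s\Big)=0. \]
By Lemma~\ref{lem:bundle}(2) we have $\sum_sp(s)f'_s\in M$. Modulo $M$ this sum is $p(s_0)f'_{s_0}$, so $f'_{s_0}\in M$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:middle}
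For a suitable homology orientation of $X'$, we have $f'_s=f_s$ whenever $|s|\leq r-L$.
\end{proposition}

\begin{proof}
Let $Q:Y\to S^3_{-1}(U)$ be the blow-down cobordism given by the crossing circles which unknot $K$, together with $r-4k_--1$ meridians. Then $X\cup Q$ caps off to $\#^b\cp$, with $\Sigma=\sum\ell_ie_i$. The vector $\ell=(\ell_i)$ has $k_-$ entries equal to $2$ and $r-4k_-$ entries equal to $1$, and the rest are zero. Capping off $X'\cup Q$ gives a closed, simply connected manifold $N'$ with the same lattice.

Fix $s\equiv r\pmod2$ with $|s|\leq r-L$, and choose $\eps\in\{\pm1\}^b$ with $s(\eps)=s$. We claim that if $c\equiv\eps\pmod4$ and $\Psi(N';c)\neq0$, then $c=\eps$.

By \eqref{eq:glue} and Proposition~\ref{prop:in-M}, the map $\Is(Q;\bar c)$ is nonzero on $M$. Lemma~\ref{lem:blowdown} then gives $c=\eps'+2j\ell$ for some $\eps'\in\{\pm1\}^b$ and $j\in\Z$. If $j$ is even then $\eps'=\eps$. If $j$ is odd, then $\eps'$ is obtained from $\eps$ by changing the signs of the entries with $\ell_i=1$. In either case $|s(\eps')|\leq|s|+4k_-$. If $j\neq0$, it follows that
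\[ |s(c)|=|s(\eps')+2jr|\geq r+L-4k_-, \]
and then $f'_{s(c)}=0$ by \eqref{eq:support}. Thus $j=0$, proving the claim.

Proposition~\ref{prop:closed} now says that
\[ \Is(Q;\bar\eps)(f'_s)=\Psi(N';\eps)=2^{-b}=\Is(Q;\bar\eps)(f_s). \]
By Proposition~\ref{prop:in-M} and \eqref{eq:support}, the class $f'_s$ is a multiple of $f_s$. The multiple must therefore be $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $\delta_s=f'_s-f_s$. By \eqref{eq:support} and Propositions~\ref{prop:in-M} and \ref{prop:middle}, this vanishes unless $r-L<|s|<r+L$, and in that case it is a combination of classes $f_t$ with $r-L<|t|<r+L$. For $c=(c_0;c_1,\dots,c_m)\in\Char(X\cup P)$, we define
\[ \beta_c=\Is(P,w;\bar c)(\delta_{s(c)})=\Psi(X'\cup P,w;c)-\Psi(X\cup P,w;c). \]
Let $\mathcal C$ be the set of $c$ with $\beta_c\neq0$. We will show that $\mathcal C$ is empty.

Suppose that $c\in\mathcal C$. By Lemmas~\ref{lem:blowdown} and \ref{lem:support}, we can write
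\[ c=(c'_0;\eps)+2j(n_0;1,\dots,1), \]
where $\eps\in\{\pm1\}^m$ and $|c'_0|\leq n_0+|\nu|$, and where $t=c'_0+\sum\eps_i$ satisfies $r-L<|t|<r+L$. Since $s(c)=t+2jr$ also has absolute value less than $r+L$, we have $|j|\leq1$. Moreover $|\sum\eps_i|\geq m-2L$, so all but at most $L$ of the $\eps_i$ are equal.

It follows that $c_0$ takes a bounded number of values on $\mathcal C$. Also, for each $c\in\mathcal C$ there is some $a\in\{\pm1,\pm3\}$ such that $c_i=a$ for all but at most $L$ indices $i\geq1$. The exceptional entries are either all $a+2$ or all $a-2$. Hence
\[ \sigma(c)=c_1+\dots+c_m \]
takes a bounded number of values on $\mathcal C$. As $m>2L$, it determines $a$, together with the number and the common value of the exceptional entries.

Now fix $c^*\in\mathcal C$, with associated value $a$, and consider the polynomial
\[ p(c)=\prod_y(c_0-y)\cdot\prod_z(\sigma(c)-z)\cdot\prod_{i\geq1,\ c^*_i\neq a}(c_i-a). \]
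Here $y$ runs over the values of $c_0$ on $\mathcal C$ other than $c^*_0$, and $z$ over the values of $\sigma$ on $\mathcal C$ other than $\sigma(c^*)$. This polynomial has bounded degree, and $c^*$ is the only point of $\mathcal C$ at which it is nonzero. Then \eqref{eq:moments} gives
\[ 0=\sum_cp(c)\beta_c=p(c^*)\beta_{c^*}, \]
a contradiction. So $\mathcal C$ is empty.

By Theorem~\ref{thm:decomp}\eqref{i:sign}, this means that $\Is(P;u)(\delta_s)=0$ whenever $(s,u)$ has the form $(s(c),\bar c)$. For all other pairs the same holds by the composition law. The maps $\Is(P;u)$ have trivial common kernel, so $\delta_s=0$ for all $s$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main-large}]
After mirroring both knots if necessary, we may assume that $n=-r$ is negative. For large $r$, Theorem~\ref{thm:large} gives $M'=M$. By Proposition~\ref{prop:span} we then have
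\[ \max(r+\nus(K'),0)=r+\nus(K)>0, \]
so $\nus(K')=\nus(K)$. Applying \eqref{eq:dim} to the common surgery gives $r_0(K')=r_0(K)$.
\end{proof}

Corollary~\ref{cor:dims} follows at once from \eqref{eq:dim} and Theorem~\ref{thm:nu}.

\begin{proof}[Proof of Corollary~\ref{cor:almost}]
Suppose that $S^3_n(K')\cong S^3_n(K)$ with $|n|$ large. By Theorem~\ref{thm:main-large}, the knot $K'$ is also an instanton almost L-space knot, and $\nus(K')=\nus(K)$. If $g(K')\geq2$, then Theorems~\ref{thm:li-ye} and \ref{thm:nu} give
\[ 2g(K')-1=\nus(K)\leq2g(K)-1. \]
Thus $g(K')\leq g(K)$ in any case.

The manifold $S^3_n(K)$ is hyperbolic, whereas nontrivial surgeries on composite knots contain incompressible tori \cite{gordon}. Hence $K'$ is prime. McCoy \cite[\S2]{mccoy} proved that for each prime knot $K$ there is a constant $C(K)$ such that, if a prime knot $K'\neq K$ with $g(K')\leq g(K)$ has the same $p/q$-surgery as $K$, then $|p|\leq C(K)|q|$. We conclude that $K'=K$ once $|n|$ is large enough.
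\end{proof}

\end{document}
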